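# MINIMAL VECTORS AND CLASSIFICATION OF TWO-DIMENSIONAL TOPOLOGICAL PHASE TRANSITIONS BEYOND ADE

Claude

*Autonomous unpublished manuscript*

## I. INTRODUCTION

A two-dimensional system with order parameter on a circle loses its algebraic order when vortices unbind. At this Berezinskii–Kosterlitz–Thouless (BKT) transition [1,2] the correlation length diverges as

$$\xi\sim a\exp(A\tau^{-\nu}),\qquad \tau=(T-T_c)/T_c, \tag{1}$$

with $\nu=1/2$. If the circle is replaced by a torus, the vortex charges form a lattice $L$, and $\nu$ can change. Nelson found $\nu=2/5$ for the triangular lattice [3]. Bulgadaev [4,5] studied the Cartan tori of simple compact groups and obtained

$$\nu=\frac{2}{h+2}, \tag{2}$$

where $h$ is the Coxeter number of a root system of type $A$, $D$ or $E$. He showed that this list also covers all integer-valued lattices of minimal norm 1 or 2.

Sine-Gordon theories on root lattices were also studied in [6]. Other exponents arise in melting [7], but they require angle-dependent elastic forces, which a $\sigma$-model does not have. Itoi and Mukaida [8] showed how to extract $\nu$ from given quadratic renormalization group (RG) equations, and pointed to the classification of exponents as an open problem. Rigorous work on critical behaviour in microscopic models [9] concerns the circle.

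**Question:** Which exponents occur when the lattice of charges and its symmetry are arbitrary, and what distinguishes the ADE values among them?

In [4,5] the list (2) is taken to be exhaustive, on the ground that a set of minimal charges in which each vector is a sum of two others must be a root system. This is not so: the 18 minimal vectors of $A_2\otimes A_2$ are a counterexample. We answer the question for all *generic* transitions, those reached by tuning the temperature alone.

**Answer:**

> 1. For any lattice and any symmetry, $\nu=\frac12\big(1-b/\sqrt{b^2+8h}\big)$. Here $h$ generalizes the Coxeter number, and $b$ is a critical value of a cubic form built from the minimal vectors.
> 2. One always has $2/(h+2)\le\nu\le1/2$. The lower bound is attained exactly for ADE root systems.
> 3. Every real number in $(0,1/2]$ occurs. If the symmetry is irreducible and transitive on the minimal charges, the exponents are exactly those $\nu\in(0,1/2]$ for which $(1-2\nu)^2$ is rational.
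> 4. Exactly two Cartan tori of simple compact groups fall outside the list (2): those of $SU(6)/\mathbb Z_3$ and $E_6/\mathbb Z_3$.

The physical input is that of [2–5]: a dilute vortex gas with positive fugacities, its RG flow, and the identification of $\xi$ with the scale at which the flow leaves weak coupling. Everything after this input is proved.

For a single fugacity, the expression of $\nu$ through two RG coefficients is already in [5], where it is applied to root systems. The reduction of an arbitrary number of fugacities in statement 1, and statements 2–4, are to our knowledge new.

## II. SYMMETRIC TORI AND THEIR MINIMAL CHARGES

Let $L$ be a lattice of rank $n$. Let $\Gamma\subset GL(L)$ be the finite symmetry group of the model, with $-1\in\Gamma$. The stiffness is a $\Gamma$-invariant scalar product on $\mathbb R^n$. We normalize it so that a vortex of charge $q\in L$ has scaling dimension $(q,q)$. No integrality is assumed.

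The massless phase is stable when $(q,q)>2$ for all $q\ne0$. These inequalities cut out a locally finite polyhedron in the space of invariant forms, the Ryshkov polyhedron [10]. At a point of its boundary the marginal charges are the minimal vectors,

$$M=\{q\in L:(q,q)=2\},\qquad N=|M|.$$

We call the point *generic* if it is interior to a face of codimension one. This means that all the constraints from $M$ coincide:

> **(G)** Every $\Gamma$-invariant quadratic form is constant on $M$.

Condition (G) holds if $\Gamma$ is transitive on $M$. It also holds if $\Gamma$ is irreducible on $\mathbb R^n$, since the invariant form is then unique up to scale.

For a function $f$ on $M$, write $\langle f\rangle=N^{-1}\sum_q f_q$ and $\|f\|^2=\langle f^2\rangle$. For $q\in M$ define

$$h=\frac14\sum_{p\in M}(p,q)^2=\sum_{p\in M}\cos^2\angle(p,q),\qquad M_q=\{p\in M:(p,q)=1\}. \tag{3}$$

By (G), $h$ does not depend on $q$. For irreducible $\Gamma$ it equals $N/n$, and for a root system it is the Coxeter number.

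Non-parallel minimal vectors satisfy $|(p,q)|\le1$. Moreover, $p\in M_q$ exactly when $q-p\in M$. We then say that $p$, $q-p$ and $q$ form a *triangle*. The triangles define

$$Q_q(u)=\frac12\sum_{p\in M_q}u_pu_{q-p},\qquad B(u)=\langle uQ(u)\rangle. \tag{4}$$

On invariant functions $B=(2N)^{-1}\sum_{p+q+s=0}u_pu_qu_s$, so the gradient of $B$ is $3Q$. If $M$ is a single orbit we put $b=B(1)=|M_q|/2$.

**Lemma 1 (sum rule).** *For every invariant $f\ge0$ and every $q\in M$,*

$$\sum_{p\in M_q}f_p\le 2h\langle f\rangle-4f_q. \tag{5}$$

*If $M$ is a root system, equality holds for every invariant $f$, of either sign. Conversely, if equality holds for $f=1$ and all $q$, then $M$ is a root system.*

*Proof.* The form $v\mapsto\sum_pf_p(p,v)^2$ is invariant, hence constant on $M$. Averaging over $M$ shows that its value is $4h\langle f\rangle$. At $v=q$ the terms $p=\pm q$ give $8f_q$, and the terms $p\in\pm M_q$ give $2\sum_{M_q}f_p$. The remaining terms are non-negative for $f\ge0$. Their coefficients all vanish precisely when all scalar products in $M$ are integers. In that case $M$ is closed under the reflections $p\mapsto p-(p,q)q$, so it is a sum of ADE systems. ∎

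The next lemma produces new tori. Its first assertion is an instance of the splitting of minimal vectors studied by Kitaoka [11]; we give a direct proof. As usual, $A_m^*$ is the dual of $A_m$.

**Lemma 2.** *Let $K=A_k$, or $K=A_m^*$ with $m\ge3$. For any lattice $L'$, the minimal vectors of $K\otimes L'$ are the products of minimal vectors of the factors. If those of $L'$ form one orbit, so do those of the product, and*

$$h(K\otimes L')=\tfrac12h(K)h(L'),\qquad b(K\otimes L')=b(K)+b(L'). \tag{6}$$

*Here $(h,b)=(k+1,\,k-1)$ for $A_k$, and $(h,b)=(2+2/m,\,0)$ for $A_m^*$.*

*Proof.* An element of $A_k\otimes L'$ is a sequence $v_0,\dots,v_k\in L'$ with zero sum, and its norm is $\sum|v_i|^2$. A nonzero element has at least two nonzero entries. The minimum is therefore attained exactly when the nonzero entries are $v$ and $-v$, with $v$ minimal.

An element of $A_m^*\otimes L'$ is a sequence $v_0,\dots,v_m$ modulo constant sequences. Its norm is proportional to $\sum_{i<j}|v_i-v_j|^2$. In a nonzero element some value occurs exactly $j$ times with $1\le j\le m$, so at least $j(m+1-j)\ge m$ differences are nonzero. The minimum is attained exactly when all entries but one agree, and the remaining one differs from them by a minimal vector.

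Cosines multiply in a tensor product, and $p\otimes p'=(-p)\otimes(-p')$. This gives the formula for $h$. In each factor a cosine is $\pm1$ or has modulus at most $1/2$. A product of two cosines thus equals $1/2$ only if their moduli are $1$ and $1/2$, which gives the formula for $b$. Finally, $A_m^*$ has $2(m+1)$ minimal vectors, and non-parallel ones have cosine $\pm1/m$. ∎

## III. σ-MODELS, COULOMB GAS AND RG EQUATIONS

In our normalization the $\sigma$-model on $\mathbb R^n/L$ has action $2\pi\int(\partial\varphi,\partial\varphi)\,d^2x$. Its vortex partition function, with core size $a$, is

$$\mathcal Z_{CG}=\sum_{k}\frac1{k!}\sum_{q_1+\dots+q_k=0}\int\prod_{i}\frac{y_{q_i}\,d^2\mathbf x_i}{2\pi a^2}\prod_{i<j}\Big|\frac{\mathbf x_i-\mathbf x_j}{a}\Big|^{2(q_i,q_j)}. \tag{7}$$

The fugacities $y_q>0$ are $\Gamma$-invariant. Charges outside $M$ are irrelevant and affect the flow only at third order.

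We follow Kosterlitz [2] and Nelson [3] and replace $a$ by $ae^{dl}$. There are three effects.

1) By neutrality, the explicit powers of $a$ multiply $y_q$ by $1+(2-(q,q))\,dl$.

2) Two charges $p$ and $q-p$ at a distance between $a$ and $ae^{dl}$ fuse into $q$. This adds $Q_q(y)\,dl$ to $y_q$.

3) Pairs $\pm p$ at such a distance screen the other charges. Their density is $y_p^2\,dl/4\pi a^2$ for each $p\in M$. After angular averaging, a pair at $\mathbf x$ has weight $1+a^2|\nabla U_p|^2/4$, where $U_p=2\sum_i(p,q_i)\ln|\mathbf x-\mathbf x_i|$. Up to self-energies,
$$\int|\nabla U_p|^2\,d^2\mathbf x=-16\pi\sum_{i<j}(p,q_i)(p,q_j)\ln\frac{|\mathbf x_i-\mathbf x_j|}{a}.$$

Collecting the terms gives

$$\frac{dy_q}{dl}=(2-(q,q))y_q+Q_q(y),\qquad \frac{d(v,v')}{dl}=-\frac12\sum_{p\in M}y_p^2(p,v)(p,v'). \tag{8}$$

Near a generic point, $x=2-(q,q)$ is the same for all $q\in M$. The first step in the proof of Lemma 1, with $f=y^2$, then gives to second order

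$$\frac{dx}{dl}=2h\|y\|^2,\qquad \frac{dy}{dl}=xy+Q(y). \tag{9}$$

Let $w$ denote coordinates along the face. Beyond second order we assume, as usual, that the flow is smooth. The points with $y=0$ are fixed, and there $y$ has RG eigenvalue exactly $x$. The fusion coefficients in (4) do not depend on $w$. The *full flow* is therefore (9) with

$$h=h(w),\qquad \frac{dw}{dl}=O(\|y\|^2),\qquad\text{corrections } O\big(\|y\|^2(|x|+\|y\|)\big). \tag{10}$$

The bare couplings move along a smooth path that crosses the critical surface transversally at $\tau=0$. We define $\ln(\xi/a)$ as the value of $l$ at which the trajectory has moved a small fixed distance $\delta$ from that surface. If $M$ does not span $\mathbb R^n$, then $\xi$ refers to the components that become massive.

Faces of codimension $k\ge2$ are multicritical, for the following reason. Write the running form as $(v,v)-(v,Xv)$. To second order, (8) is the gradient flow of $\frac12\sum(q,Xq)y_q^2+\frac13\sum y_qQ_q$. The operator $X$ moves in the $k$-dimensional span of the $\Gamma$-averages of $q\otimes q$. The Hessian vanishes on this span, so it has at least $k$ non-negative eigenvalues. A scaling trajectory $(X,y)\propto1/l$ thus has at least $k$ non-decaying perturbations, each of which must be tuned away. We do not consider such points further.

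## IV. CRITICAL EXPONENTS AND THEIR CLASSIFICATION

### The exponent of an arbitrary torus

Put $y=ru$ with $\|u\|=1$, and introduce a new time by $dt=r\,dl$. Then (9) becomes

$$u'=Q(u)-B(u)u, \tag{11}$$

$$x'=2hr,\qquad r'=x+B(u)r. \tag{12}$$

Projecting the couplings on a sphere is an idea of [8]. Here only the fugacities are projected. As a result (11) decouples and (12) is linear.

Equation (11) is gradient ascent of $B$ on the unit sphere, with $B'=3\|u'\|^2$. It preserves positivity, since $u_q'\ge-Bu_q$. Hence

$$b=\lim_{t\to\infty}B(u(t))$$

exists and is a critical value of $B$ on the sphere. A polynomial has only finitely many such values. For one orbit $u\equiv1$, and $b=|M_q|/2$ as before. Define

$$\lambda_\pm(b)=\tfrac12\big(\sqrt{b^2+8h}\pm b\big),\qquad \nu=\frac{\lambda_-}{\lambda_++\lambda_-}=\frac12\left(1-\frac{b}{\sqrt{b^2+8h}}\right). \tag{13}$$

> **Theorem 1.** (a) For the flow (9) and an open dense set of positive initial directions $u(0)$, one has $\ln(\xi/a)=\tau^{-\nu+o(1)}$.
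>
> (b) Suppose that the solution of (11) tends to a nondegenerate local maximum $u_*$ of $B$, which is automatic for one orbit. Then for small bare fugacities the full flow (10) gives $\ln(\xi/a)=A\tau^{-\nu}(1+o(1))$ with $A>0$. Here $h$ is evaluated at the end point of the critical trajectory.

*Proof.* In both cases we shall find a coordinate $z=x+\alpha r$ such that

$$z'=\Lambda_+z,\qquad r'=-\Lambda_-r+z,\qquad \Lambda_\pm\ge c>0. \tag{14}$$

For $z<0$, $r$ reaches zero with $x<0$, which is the massless phase. For $z>0$ the flow runs away. So $z=0$ is the critical surface, $z(0)$ is asymptotically proportional to $\tau$, and

$$\ln(\xi/a)=\int_0^{t_e}\frac{dt}{r},\qquad z(t_e)=\delta.$$

If $\Lambda_\pm=\lambda_\pm$ are constant, then $r=c_1e^{-\lambda_-t}+c_2\tau e^{\lambda_+t}$. The integral differs by $O(1)$ from

$$\int_{-\infty}^{\infty}\frac{dt}{c_1e^{-\lambda_-t}+c_2\tau e^{\lambda_+t}}=\frac{\pi\,c_1^{\nu-1}(c_2\tau)^{-\nu}}{(\lambda_++\lambda_-)\sin\pi\nu}. \tag{15}$$

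(a) The function $b=\sup_tB(u(t))$ of $u(0)$ is lower semicontinuous and takes finitely many values. It is therefore locally constant on an open dense set. On this set $B(u(t))\to b$ locally uniformly, by Dini's theorem.

Consider the Riccati equation

$$\alpha'=\alpha^2-B\alpha-2h=(\alpha-\lambda_+(B))(\alpha+\lambda_-(B)).$$

Since $B$ increases with $t$, the strip $\lambda_+(B)\le\alpha\le\lambda_+(b)$ is invariant backwards in time. Starting in it at later and later times and passing to a limit, we obtain a solution that stays in the strip for all $t\ge0$. Substitution in (12) gives (14) with $\Lambda_+=\alpha$ and $\Lambda_-=\alpha-B$.

Thus $|\Lambda_\pm-\lambda_\pm|<\epsilon$ after a time independent of $\tau$. The solution $r$ of (14) increases with $\Lambda_+$ and decreases with $\Lambda_-$. It is therefore enclosed between two solutions with constant rates within $\epsilon$ of $\lambda_\pm$. Also $r\ge\mathrm{const}\cdot z$ for $t\ge1$, so the times $t>t_e$ contribute $O(1)$ to $\int dt/r$. Apply (15) and let $\epsilon\to0$.

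(b) In the variables $(x,r,u,w)$ and the time $t$, the full flow is smooth. It adds $O(r(|x|+r))$ to (12) and $O(|x|+r)$ to (11), and $w'=O(r)$. The points $(0,0,u_*,w)$ form a manifold of fixed points. Its normal eigenvalues are $\lambda_+$, $-\lambda_-$ and the negative eigenvalues of (11) at $u_*$.

By the stable manifold theorem for normally hyperbolic manifolds of fixed points [12], the trajectories converging to this manifold fill a smooth invariant hypersurface. It is tangent to $x+\lambda_+r=0$ and locally contains the set $x=r=0$. It therefore has the form $x=-\alpha(r,u,w)\,r$.

By invariance, $z'$ vanishes together with $z=x+\alpha r$. This gives (14), with smooth $\Lambda_\pm$ equal to $\lambda_\pm$ at the end point $(0,0,u_*,w_*)$ of the critical trajectory. We may start in a small neighbourhood of this point, since a bounded stretch of the flow preserves transversality and changes $l$ by $O(1)$.

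Put $E(t)=e^{-ct}+e^{-c(t_e-t)}$, decreasing $c$ where necessary. From (14), $t_e$ is of order $\ln(1/\tau)$, and $z$ and $r$ are $O(E)$. The equation for $u-u_*$ is contracting with source $O(z+r)$, so $u-u_*=O(E)$. Integrating $w'=O(r)$ gives $w-w(t_e/2)=O(E)$. For small $\delta$ these bounds keep the trajectory in the neighbourhood until $t_e$.

By Gronwall's inequality, at time $\epsilon t_e$ with $\epsilon$ small the trajectory is still within a positive power of $\tau$ of the critical one. Hence $w(t_e/2)-w_*=O(e^{-ct_e})$, and so

$$\Lambda_\pm-\lambda_\pm=O(E).$$

The integral of $E$ over $[0,t_e]$ is bounded uniformly in $\tau$. Therefore $r$ lies between two constant multiples of $e^{-\lambda_-t}+\tau e^{\lambda_+t}$.

Now put $t=s+\ln(1/\tau)/(\lambda_++\lambda_-)$. For fixed $s$, both $t$ and $t_e-t$ tend to infinity. The integrals $\int_0^t(\Lambda_\pm-\lambda_\pm)$ then converge to their values along the whole critical trajectory. Consequently $\tau^{-\nu}r\to c_1e^{-\lambda_-s}+c_2e^{\lambda_+s}$ with $c_1,c_2>0$. Dominated convergence and (15) finish the proof. ∎

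On the critical trajectory (14) gives $r\simeq1/(\lambda_-l)$ and $x\simeq-\lambda_+r$. The exponent can therefore also be read from the stiffness at $T_c$ on a scale $R$:

$$(q,q)_R\simeq2+\frac{1-\nu}{\nu\ln(R/a)}. \tag{16}$$

Reversing the sign of a single fugacity changes $b$ to $-b$ and $\nu$ to $1-\nu$. This accounts for the exponents above $1/2$ found in [13].

### ADE lattices as the extremal case

> **Theorem 2.** For all positive bare fugacities,
> $$\frac2{h+2}\le\nu\le\frac12.$$
> The upper bound is attained if and only if $M$ has no triangles. The lower bound is attained if and only if $M$ is a sum of ADE root systems. In that case $u(t)$ tends to the nondegenerate maximum $u\equiv1$, however many orbits $M$ has.

*Proof.* The exponent (13) decreases with $b$. It equals $1/2$ at $b=0$ and $2/(h+2)$ at $b=h-2$. Without triangles $B\equiv0$. Otherwise $b\ge B(u(0))>0$. This settles the upper bound.

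Let $u\ge0$ and $\|u\|=1$, and put $D_q=\frac14\sum_{p\in M_q}(u_p-u_{q-p})^2$. The map $p\mapsto q-p$ permutes $M_q$, so Lemma 1 gives

$$Q_q(u)=\tfrac12\sum_{p\in M_q}u_p^2-D_q\le h-2u_q^2-D_q.$$

Since $\langle u\rangle\le1\le\langle u^3\rangle$, it follows that

$$B(u)\le h\langle u\rangle-2\langle u^3\rangle-\langle uD\rangle\le h-2. \tag{17}$$

This is the lower bound on $\nu$. Equality requires $u\equiv1$ and equality in (5) for $f=1$, so $M$ must be a root system.

Conversely, let $M$ be a root system, and let $u\ge0$ be a fixed point of (11), so that $Q(u)=bu$. Now (5) is an equality, and

$$b\langle u\rangle=\langle Q(u)\rangle=\frac1{2N}\sum_su_s\sum_{p\in M_{-s}}u_p=h\langle u\rangle^2-2. \tag{18}$$

The first inequality of (17) is also an equality. Comparing it with (18) gives

$$2\big(\langle u^3\rangle-1/\langle u\rangle\big)+\langle uD\rangle=0.$$

Both terms are non-negative, the first by the Cauchy–Schwarz inequality, so both vanish. The first condition says that $u$ is constant on its support $S$. The second says that if $p,q\in S$ and $q-p\in M$, then $q-p\in S$. In particular there are finitely many non-negative fixed points, and every positive trajectory converges to one of them.

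Suppose the limit has $S\ne M$. Then $\sigma(t)=\sum_{q\notin S}u_q(t)$ is positive and tends to zero. If $s\notin S$, $p\in S$ and $p+s\in M$, then $p+s\notin S$. Keeping only these terms in (11), we get

$$\sigma'\ge\sum_{s\notin S}u_s\sum_{p\in S\cap M_{-s}}u_p-B\sigma.$$

By (5) the inner sum tends to $2h\langle u\rangle$. By (18), $B$ tends to $b<h\langle u\rangle$. So $\sigma$ eventually increases, which is a contradiction. The limit is therefore $u\equiv1$.

Finally, put $u=1+v$ with $\langle v\rangle=0$. By (5), the linearization of (11) is $v'=-(h+2)v$, so the maximum is nondegenerate. ∎

### The complete spectrum

> **Theorem 3.** (a) If $\Gamma$ is irreducible and transitive on $M$, the possible exponents are exactly the numbers $\nu\in(0,1/2]$ with $(1-2\nu)^2\in\mathbb Q$. All of them are realized by integer-valued lattices.
>
> (b) If $\Gamma$ is irreducible, $\nu$ is algebraic.
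>
> (c) For arbitrary $\Gamma$, the possible exponents are exactly the numbers in $(0,1/2]$.
>
> (d) In rank $n\le3$ only $1/2$, $2/5$ and $1/3$ occur.

*Proof.* (a) Here $h=N/n$ is rational and $b=|M_q|/2$ is an integer. So $(1-2\nu)^2=b^2/(b^2+8h)$ is rational.

Conversely, the circle gives $\nu=1/2$, and it remains to realize every positive rational value $\kappa$ of $b^2/h$. For $3\le m\le m'$ take

$$L=A_k\otimes A_m^*\otimes A_{m+1}^*\otimes\dots\otimes A_{m'-1}^*. \tag{19}$$

Let $\Gamma$ be generated by $-1$ and the symmetric groups of the factors. Each factor is absolutely irreducible, so $\Gamma$ is irreducible. By Lemma 2 it is transitive on $M$, and the product for $h$ telescopes:

$$b=k-1,\qquad h=(k+1)\frac{m'}m.$$

Choose $k$ with $(k-1)^2\ge(k+1)\kappa$. Then write the rational number $(k-1)^2/((k+1)\kappa)$ as $m'/m$ with $m\ge3$. This gives $b^2/h=\kappa$. The lattice (19) has a rational Gram matrix, so it is integer-valued after rescaling.

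(b) The critical values of $B$ on the sphere form a finite set defined by polynomial conditions over $\mathbb Q$. By the Tarski–Seidenberg theorem they are algebraic. The number $h$ is rational.

(c) Let $R_\gamma$ be the plane lattice generated by two unit vectors with scalar product $\gamma$, where $|\gamma|<1/2$. Its symmetry exchanges the two vectors. It has four minimal vectors, $b=0$ and $h=2(1+\gamma^2)$.

By Lemma 2, adjoining the factor $R_\gamma$ to (19) preserves transitivity, and hence (G). It divides $b^2/h$ by $1+\gamma^2$, which is any number in $[1,5/4)$. Every positive real value of $b^2/h$ is obtained in this way. Theorem 2 excludes exponents outside $(0,1/2]$.

(d) By Voronoi's theory, the minimal vectors of a form are contained in those of a perfect form, and $A_n$ is the only perfect lattice for $n\le3$ [10]. So $M/\{\pm1\}$ can be identified with a set of edges of a tetrahedron. Such a set contains 0, 1, 2 or 4 triangles.

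An invariant subspace that contains one vector of $M$ contains all of them; to see this, apply (G) to the squared distance from the subspace. One triangle spans an invariant plane, so $M=A_2$. Two triangles are impossible, since their common edge would span an invariant line. Four triangles give $M=A_3$. Now apply Theorem 2. ∎

The examples in (a) and (c) have one orbit, so Theorem 1(b) applies to them. In particular, every rational number in $(0,1/2]$ is the exponent of an integer-valued lattice, whereas (2) allows only those with $2/\nu$ an integer. Some values follow; the data for the Leech lattice are from [14].

| $L$ | $n$ | $h$ | $b$ | $\nu$ |
|---|---|---|---|---|
| $A_2\otimes A_2$ | 4 | $9/2$ | 2 | $\frac12(1-1/\sqrt{10})\approx0.342$ |
| $A_2\otimes R_\gamma$ | 4 | $3(1+\gamma^2)$ | 1 | $\frac12\big(1-1/\sqrt{25+24\gamma^2}\big)$ |
| Leech | 24 | 8190 | 2300 | $\approx0.0031$ |
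| $A_2\otimes A_3^*\otimes A_4^*\otimes A_5^*$ | 120 | 6 | 1 | $3/7$ |

The second row describes two identical layers of the $SU(3)$ model with a gradient coupling between them. Its exponent varies continuously with the renormalized coupling $\gamma$.

With several orbits, irreducible tori can leave the list in (a). Let $L$ consist of the integer $3\times3$ matrices with even row and column sums. Let $\Gamma$ permute rows and columns and change the signs of entries. There are 18 minimal vectors with a single entry $\pm2$, and 144 with entries $\pm1$ at the corners of a rectangle. Thus $h=162/9=18$.

Denote the two fugacities by $u_1$ and $u_2$. Each cell is a corner of four rectangles, and each rectangle shares two corners with four others. Hence

$$Q_1=16u_2^2,\qquad Q_2=4u_1u_2+8u_2^2.$$

The ratio $\rho=u_1/u_2$ obeys $\rho'=4u_2(4-2\rho-\rho^2)$ and tends to the simple root $\sqrt5-1$. There $u_2^2=9/(\rho^2+8)$ and $b=(4\rho+8)u_2$. Formula (13) gives $\nu=(5-\sqrt5)/20$, and $(1-2\nu)^2=(3+\sqrt5)/10$ is irrational.

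### Cartan tori

For a connected simple compact group $G$, the lattice $L=\pi_1(T_G)$ lies between the coroot and coweight lattices. The group $\Gamma$ is generated by the Weyl group and $-1$, and it is irreducible. We write $Ss(2n)$ for the half-spin group, and $Sp(n)$ has rank $n$.

> **Theorem 4.** The exponents of all Cartan tori are given by the following table. Only the first two rows lie outside the list (2).

| $G$ | $M$ | $\nu$ |
|---|---|---|
| $SU(6)/\mathbb Z_3$ | weights of $\mathbf{15}\oplus\overline{\mathbf{15}}$ | $\frac12(1-3/\sqrt{57})\approx0.301$ |
| $E_6/\mathbb Z_3$ | weights of $\mathbf{27}\oplus\overline{\mathbf{27}}$ | $\frac12(1-5/\sqrt{97})\approx0.246$ |
| $SU(m)/\mathbb Z_k$ with $k=1$ or $m(k-1)>2k^2$ | $A_{m-1}$ | $2/(m+2)$ |
| $Spin(2n)$, $Spin(2n+1)$ for $n\ge3$; $Ss(2n)$ for $n\ge10$ | $D_n$ | $1/n$ |
| $G_2$, $SU(3)/\mathbb Z_3$ | $A_2$ | $2/5$ |
| $F_4$, $PSp(4)$, $PSO(8)$ | $D_4$ | $1/4$ |
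| $E_6$ | $E_6$ | $1/7$ |
| $E_7$, $SU(8)/\mathbb Z_2$ | $E_7$ | $1/10$ |
| $E_8$, $SU(9)/\mathbb Z_3$, $Ss(16)$ | $E_8$ | $1/16$ |
| all others | no triangles | $1/2$ |

*Proof.* We use the standard coordinates and norms of [14, Ch. 4]. Theorem 2 gives $\nu$ whenever $M$ is a root system or contains no pair with cosine $1/2$. This includes the cases with several Weyl orbits.

*Type $A$.* For $k=1$ the minimal vectors are the roots. Let $m=kd$ with $k\ge2$. The shortest vectors outside the root lattice are $\pm v_I$, where

$$v_I=\sum_{i\in I}e_i-\frac dm\sum_{i=1}^me_i,\qquad |I|=d,\qquad v_I\cdot v_J=|I\cap J|-\frac{d^2}m.$$

Their norm $d(1-1/k)$ exceeds 2 unless $d\le2$ or $(d,k)=(3,2),(3,3),(4,2)$. In the last two cases it equals 2, and $L$ is $E_8$ and $E_7$ respectively. In the remaining cases $M=\{\pm v_I\}$, and the moduli of the cosines are:

- $1/(m-1)$ for $d=1$;
- $(m-4)/(2m-4)$ and $2/(m-2)$ for $d=2$;
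- $1/3$ for $(d,k)=(3,2)$.

The value $1/2$ occurs only for $d=1$, $m=3$, where $M=A_2$, and for $d=2$, $m=6$. In the latter case $N=30$ and $n=5$. The set $M_{v_I}$ consists of the six vectors $-v_J$ with $J\cap I=\emptyset$. So $h=6$ and $b=3$.

*Types $B$, $C$, $D$.* The lattice is $D_n$ for the spin groups, $\mathbb Z^n$ for $SO$ and $Sp$, $D_n^*$ for $PSO(2n)$ and $PSp(n)$, and $D_n^+$ for $Ss(2n)$ with $n$ even. Besides the roots, the candidates for minimal vectors are $\pm e_i$, of norm 1, and $(\pm\frac12,\dots,\pm\frac12)$, of norm $n/4$.

Comparing norms shows that $\mathbb Z^n$ and $D_n^*$ have no triangles, except for $D_4^*$, which is similar to $D_4$. In $D_n^+$ the cosines are $0$ for $n=4$ and $\pm1/3$ for $n=6$. Also $D_8^+=E_8$, and for $n\ge10$ the minimal vectors are the roots.

*Exceptional types.* The coroot lattices of $G_2$, $F_4$ and $E_n$ are similar to $A_2$, $D_4$ and $E_n$. The 56 minimal vectors of $E_7^*$ have cosines $\pm1/3$. The lattice $E_6^*$ has 54 minimal vectors of norm $4/3$. Each weight of $\mathbf{27}$ has product $-2/3$ with ten of the others and $1/3$ with sixteen. So $h=9$ and $b=5$. ∎

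For simply connected groups the table reproduces that of [4].

## V. CONCLUSIONS

1. A generic vortex transition on any torus is governed by two numbers, $h$ and $b$, through formula (13). The ratios of the fugacities follow a gradient flow, which selects $b$.

2. The ADE formula $2/(h+2)$ is a sharp lower bound for all lattices. It is attained only by root systems.

3. The exponents fill the interval $(0,1/2]$. For irreducible transitive symmetry they are exactly the numbers in this interval with $(1-2\nu)^2$ rational.

4. The ADE list is complete in rank at most three and fails in rank four. Among Cartan tori it fails exactly for $SU(6)/\mathbb Z_3$ and $E_6/\mathbb Z_3$.

5. Three problems remain open: the multicritical points, the exact set of algebraic exponents in Theorem 3(b), and a rigorous derivation of the RG flow from a microscopic model with vector charges.

## REFERENCES

[1] V. L. Berezinskii, Sov. Phys. JETP **32** (1971) 493; **34** (1972) 610.

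[2] J. M. Kosterlitz, D. J. Thouless, J. Phys. C **6** (1973) 1181; J. M. Kosterlitz, J. Phys. C **7** (1974) 1046.

[3] D. R. Nelson, Phys. Rev. B **18** (1978) 2318.

[4] S. A. Bulgadaev, *Cartan tori and ADE classification of two-dimensional topological phase transitions*, hep-th/0008018; *Niemeier self-dual lattices and topological phase transitions*, hep-th/9811226.

[5] S. A. Bulgadaev, *BKT phase transitions in two-dimensional systems with internal symmetries*, hep-th/9906091.

[6] D. Boyanovsky, R. Holman, Nucl. Phys. B **358** (1991) 619.

[7] D. R. Nelson, B. I. Halperin, Phys. Rev. B **19** (1979) 2457; A. P. Young, Phys. Rev. B **19** (1979) 1855.

[8] C. Itoi, H. Mukaida, *Renormalization group for renormalization-group equations toward the universality classification of infinite-order phase transitions*, cond-mat/9711308.

[9] P. Falco, arXiv:1311.2237; OpenAI, *Essential Singularity of the Correlation Length in the Planar XY Model*, preprint (2026), github.com/openai/math.

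[10] A. Schürmann, *Computational Geometry of Positive Definite Quadratic Forms*, AMS, 2009.

[11] Y. Kitaoka, *Arithmetic of Quadratic Forms*, Cambridge University Press, 1993, Ch. 7.

[12] N. Fenichel, J. Differential Equations **31** (1979) 53.

[13] C. Itoi, M. Kato, Phys. Rev. B **55** (1997) 8295; H. Otsuka, arXiv:0807.3201.

[14] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
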